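\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mst}{\mathcal M^{\rm st}}
\newcommand{\BC}{{\rm BC}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\id}{{\rm id}}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
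\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem{re}[thry]{Remark}

\begin{document}

\title[Algebraicity of compact subspaces of $\Mst$]{A positivity theorem for the variation of the determinant line bundle. Algebraicity of compact subspaces of moduli spaces of stable bundles over class VII surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a class VII surface of algebraic dimension zero. We first consider a family of bundles on $X$, of any rank and Chern classes, parameterized by a compact complex manifold. We show that the Bott-Chern class which measures the variation of its determinant line bundle under flat twists is nef. When this class vanishes, all members of the family have the same composition factors modulo torsion sheaves.

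We then determine which irreducible compact subspaces $Y$ of a moduli space of stable bundles on $X$ are Moishezon. They are exactly those for which, on a desingularization of $Y$, the degree one Donaldson class is the real part of a closed holomorphic form. This condition always holds for bundles of Euler characteristic zero, in particular in Teleman's moduli space of rank 2 bundles with $c_2=0$ and determinant $\cK_X$. Teleman proved that, in a compact irreducible subspace of positive dimension of this moduli space, the canonical extension is a limit of filtrable bundles. We prove that a connected compact subspace which contains one filtrable bundle contains only filtrable bundles. For $c_2=1$ non-Moishezon compact subspaces always exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a class VII surface, $Z$ a compact connected complex manifold, and $\cE$ a holomorphic bundle on $Z\times X$. We assume throughout that the algebraic dimension $a(X)$ is zero, as it is for every minimal class VII surface with $b_2>0$. Twisting $\cE$ by the line bundles $\cL_\zeta\in\Pic^0(X)\simeq\C^*$ and taking the determinant of the cohomology along $X$ gives a family of line bundles on $Z$. Teleman \cite{Te5} computed its variation in the unitary directions and found a Donaldson class $\mu(\cE)\in H^1(Z,\R)$. Grivaux \cite{Gri} obtained a variation formula in Deligne cohomology.

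Our first topic is the variation in the radial direction. It is measured by a class $\eta(\cE)\in H^{1,1}_\BC(Z,\R)$, which is a constant multiple of $d^c\mu(\cE)$. We prove that {\it $\eta(\cE)$ is nef} (Theorem \ref{nef}). This is an inequality of Bogomolov type which needs no stability assumption. Most of our work concerns the case of equality. If $\eta(\cE)=0$, then $\cE$, regarded as a family of bundles on $Z$ parameterized by $X$, is constant on a non-empty open subset of $X$ (Theorem \ref{rigid}). It follows that the bundles $\cE_z$ on $X$ all have the same composition factors modulo torsion sheaves, and that their isomorphism type depends only on algebraic parameters (Propositions \ref{factors} and \ref{algebraic}).

Our second topic is the geometry of the compact subspaces of a moduli space $\Mst$ of stable bundles on $X$. Teleman's program for finding curves \cite{Te1}, \cite{Te3} uses the moduli space of rank 2 bundles with $c_2=0$ and determinant $\cK_X$. When the non-split extension
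$$0\to\cK_X\to\cA\to\cO_X\to0$$
is stable, it defines a point $a$ of this space. The main geometric result of \cite{Te5} (Theorem 3.7 there) excludes the irreducible compact subspaces $Y\ni a$ of positive dimension, contained in the regular locus, in which a punctured neighborhood of $a$ consists of non-filtrable bundles. We prove the following.

\begin{enumerate}
\item {\it For any rank and any Chern classes, an irreducible compact subspace $Y\subset\Mst$ is Moishezon if and only if the Donaldson class on a desingularization of $Y$ is the real part of a closed holomorphic 1-form. In this case all bundles in $Y$ have the same composition factors} (Theorem \ref{criterion}).
\item {\it For bundles of any rank with $\chi=0$, every compact subspace of $\Mst$ is Moishezon, and a connected one cannot contain both a filtrable and a non-filtrable bundle} (Theorem \ref{chi0}).
\item {\it In Teleman's moduli space, an irreducible compact subspace either has a dense subset of extensions of two fixed line bundles, or consists of modifications of one non-filtrable bundle along the curves of $X$} (Theorem \ref{rank2}).
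\end{enumerate}

Thus a connected compact subspace through $a$ contains no non-filtrable bundle at all. The point $a$ can be replaced by any filtrable point, and no regularity is needed. For $c_2=1$ we find a copy of $X$ in $\Mst$, so the algebraicity statement in (2) fails as soon as $\chi=-1$.

The closest earlier results, besides \cite{Te5}, are also due to Teleman. He proved rigidity theorems for families of rank 2 bundles when $Z$ is a curve \cite{Te1}, and when $Z$ is projective or Kähler \cite[Section 1]{Te2}. The class $\eta(\cE)$ vanishes in all these cases. The idea of exchanging the roles of $Z$ and $X$ is taken from these articles, and the idea of comparing the Leray spectral sequences of the two projections is taken from \cite{Te5}. Toma \cite{To} showed that on blown up primary Hopf surfaces Teleman's moduli space has no compact component. A proof of the global spherical shell conjecture has recently been announced by OpenAI \cite{Op}, and a detailed account has been given by Li \cite{Li}. That proof works with line bundles on the infinite cyclic cover. We do not use it, and our results are not statements about hypothetical surfaces: they apply in particular to all Kato surfaces.

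Our method rests on two observations. First, after a generic flat twist every coherent sheaf on $X$ has vanishing $H^2$, so the Leray spectral sequence of $Z\times X\to X$ degenerates as it would over a curve. Second, the curvature of a first direct image is bounded from above independently of a sufficiently negative twist along the fibers. This estimate, proved in the Appendix, is applied to both projections.

\section{The variation of the determinant line bundle over a class VII surface}

\subsection{Flat line bundles and generic vanishing}

Fix a Gauduchon metric $g$ on $X$ and put $d^c=i(\dbar-\partial)$. Since $a(X)=0$, the surface has finitely many irreducible curves \cite[Chapter IV]{BHPV}. We denote by $D$ their sum, which may be zero.

Let $\theta$ be a closed real 1-form whose class generates $H^1(X,\Z)$. On the associated infinite cyclic cover write $\theta=d\varphi$, where $\varphi\circ T=\varphi+1$ for a generator $T$ of the deck group. For $\zeta\in\C^*$ let $\cL_\zeta$ be the line bundle on $X$ whose sections are the functions $f$ with $f\circ T=\zeta f$. The metric $|f|^2|\zeta|^{-2\varphi}$ has Chern form
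$$\log|\zeta|\,\tau\ ,\qquad \tau:=-\frac1{2\pi}d^c\theta\ .$$
The real $(1,1)$-form $\tau$ is $d$-exact. The map $\zeta\mapsto[\cL_\zeta]$ is an isomorphism $\C^*\to\Pic^0(X)$, and $\deg_g$ is not constant on this group (see \cite[Section 2.1]{Te5}). We choose the sign of $\theta$ such that
$$\deg_g\cL_\zeta=c_g\log|\zeta|\ ,\qquad c_g>0\ .$$

The {\it mean curvature} of a Hermitian holomorphic bundle is $i\Lambda F$, where $F$ is the curvature of the Chern connection. On a compact Gauduchon manifold a conformal change of the bundle metric can add to the mean curvature any function of mean value zero \cite[Section 2.1]{LT}. In particular $\cL_\zeta$ has a metric of constant mean curvature, and this constant tends to $-\infty$ when $\zeta\to0$.

In this section $Z$ is a compact connected complex manifold of dimension $n$, and $\cE$ is a holomorphic bundle of rank $r>0$ on $Z\times X$. We denote by $p:Z\times X\to Z$, $q:Z\times X\to X$ the projections, by $\cE_z$ the restriction to $\{z\}\times X$, and by $\cE^x$ the restriction to $Z\times\{x\}$. We usually omit $p^*$ and $q^*$ from the notation. We call $\zeta\in\C^*$ {\it admissible} for $\cE$ if
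$$H^0(\cE_z\otimes\cL_\zeta)=H^2(\cE_z\otimes\cL_\zeta)=0\quad\forall z\in Z\ .$$
Part (i) of the next lemma is a variant of \cite[Lemma 3.1]{Te5}.

\begin{lm}\label{GV}
\begin{enumerate}[(i)]
\item The non-admissible values form a closed discrete subset of $\C^*$.
\item For every coherent sheaf $\cS$ on $X$ one has $H^2(\cS\otimes\cL_\zeta)=0$ for all $\zeta$ outside a closed discrete subset of $\C^*$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) For $j=0,2$, the set of $\zeta$ such that $H^j(\cE_z\otimes\cL_\zeta)\ne0$ for some $z$ is analytic, by semicontinuity and the proper mapping theorem. For small $|\zeta|$ the mean curvature of all the bundles $\cE_z\otimes\cL_\zeta$ is negative, so they have no sections. By Serre duality $H^2$ vanishes for all $z$ when $|\zeta|$ is large. Hence neither set is $\C^*$.

(ii) The kernel of $\cS\to\cS^{\vee\vee}$ has support of dimension $\leq1$, and its cokernel has finite support. Therefore $H^2(\cS\otimes\cL_\zeta)\simeq H^2(\cS^{\vee\vee}\otimes\cL_\zeta)$. The sheaf $\cS^{\vee\vee}$ is locally free, and we apply (i) with $Z$ a point.
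\end{proof}

In particular every bundle on $X$ has $\chi\leq0$. For admissible $\zeta$, Grauert's theorems show that
$$\cN_\zeta:=R^1p_*(\cE\otimes\cL_\zeta)$$
is locally free of rank $k:=-\chi(\cE_z)$ and commutes with base change, and that the other direct images vanish. The determinant line bundle of $\cE\otimes\cL_\zeta$ is then $(\det\cN_\zeta)^\vee$.

\subsection{The variation class}

From now on $n\geq1$. Choose a Hermitian metric $h$ on $\cE$ and put
\begin{align*}
\mu(\cE)&:=\frac1{2r}\big[p_*\big(\theta\wedge c_2(\sEnd(\cE),h)\big)\big]\in H^1(Z,\R)\ ,\\
\eta(\cE)&:=\frac1{2r}\big[p_*\big(\tau\wedge c_2(\sEnd(\cE),h)\big)\big]\in H^{1,1}_\BC(Z,\R)\ .
\end{align*}
Up to normalization $\mu(\cE)$ is the Donaldson class which appears in the variation formula \cite[Corollary 2.8]{Te5}. The class $\eta(\cE)$ is represented by a $d$-exact form, and it commutes with pull-back in $Z$. It does not change when $\cE$ is dualized or tensored by a line bundle. The identity $c_2(\sEnd(\cE))=2rc_2(\cE)-(r-1)c_1(\cE)^2$ gives $\eta(\sEnd(\cE))=2r\,\eta(\cE)$.

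\begin{lm}\label{formula}
There is a class $\gamma\in H^{1,1}_\BC(Z,\R)$ such that, for every admissible $\zeta$,
$$c_1^\BC(\cN_\zeta)=\gamma+\log|\zeta|\,\eta(\cE)\ .$$
In particular $\eta(\cE)=0$ if $\chi(\cE_z)=0$.
\end{lm}

\begin{proof}
Bismut's theorem \cite[Theorem 11.8.1]{Bi} states that the Bott-Chern class of the determinant line bundle of a holomorphic bundle $\cH$ on $Z\times X$ is the $(1,1)$-component of $p_*(\ch(\cH)\td(X))$, computed in Bott-Chern cohomology. We apply it to $\cH=\cE\otimes\cL_\zeta$.

Integration identifies $H^{2,2}_\BC(X,\R)$ with $\R$, so $[\tau]\,b=0$ for every $b\in H^{1,1}_\BC(X,\R)$. The holomorphic map $z\mapsto[\det\cE_z]$ takes values in a copy of $\C^*$, so it is constant. Hence $\det\cE$ is the tensor product of a line bundle on $Z$ and a line bundle on $X$. It follows that $p_*([\tau]c_1(\cE)^2)=p_*([\tau]c_1(\cE)c_1(X))=0$. The only term of Bismut's formula which depends on $\zeta$ is therefore
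$$\log|\zeta|\,p_*\big([\tau]\ch_2(\cE)\big)=-\log|\zeta|\,\eta(\cE)\ ,$$
where we used $2r\ch_2(\cE)=c_1(\cE)^2-c_2(\sEnd(\cE))$. If $\chi(\cE_z)=0$, then $\cN_\zeta=0$ for all admissible $\zeta$.
\end{proof}

Fix a Gauduchon form $\omega_Z$ on $Z$. Recall that a class in $H^{1,1}_\BC(Z,\R)$ is {\it nef} if, for every $\varepsilon>0$, it contains a smooth form $\geq-\varepsilon\omega_Z$.

\begin{thry}\label{nef}
The class $\eta(\cE)$ is nef. In particular
\begin{equation}\label{ineq}
\int_{Z\times X}c_2(\sEnd(\cE),h)\wedge\tau\wedge\omega_Z^{n-1}\geq0\ .
\end{equation}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\eta(\cE)=0$.
\item Equality holds in (\ref{ineq}).
\item $\mu(\cE)$ is represented by the real part of a closed holomorphic 1-form.
\end{enumerate}
\end{thry}

\begin{proof}
Apply Proposition \ref{curv} of the Appendix with base $Z$, fiber $X$ and $\cG=\cL_\zeta$. For admissible $\zeta$ with $|\zeta|$ small we obtain a metric on $\cN_\zeta$ whose first Chern form is $\leq C\omega_Z$, with $C$ independent of $\zeta$. Subtract a fixed representative of $\gamma$, divide by $\log|\zeta|<0$, and let $\zeta\to0$. By Lemma \ref{formula} this proves that $\eta(\cE)$ is nef, and (\ref{ineq}) follows.

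A nef class contains a closed positive current. If the degree of the class is zero, this current has mass zero. Hence (ii) is equivalent to (i).

Let $\alpha$ be the form which defines $\mu(\cE)$. Chern forms are $d^c$-closed, so $\eta(\cE)=-\frac1{2\pi}[d^c\alpha]$. This class vanishes if and only if $\alpha-df$ is $d^c$-closed for some real function $f$. A real 1-form is both $d$-closed and $d^c$-closed precisely when its $(1,0)$-part is closed. Hence (i) is equivalent to (iii).
\end{proof}

\subsection{The case of equality}

\begin{thry}\label{rigid}
If $\eta(\cE)=0$, there exist a point $x_0\in X$ and an open neighborhood $U$ of $x_0$ such that $\cE|_{Z\times U}\simeq p^*\cE^{x_0}|_{Z\times U}$.
\end{thry}

The hypothesis enters through the following lemma.

\begin{lm}\label{torsion}
Suppose $\eta(\cE)=0$, and put $\cR_\zeta:=R^1q_*(\cE\otimes\cN_\zeta^\vee)$. There is $\varepsilon>0$ such that, for every admissible $\zeta$ with $|\zeta|<\varepsilon$, every global section of $\cR_\zeta\otimes\cL_\zeta$ is supported in a proper analytic subset of $X$.
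\end{lm}

\begin{proof}
We may assume $k>0$. Below $\zeta$ is admissible, $|\zeta|$ is small, and the constants $C_i$ do not depend on $\zeta$. Let $\pi:Z'\to Z$ be the blow up of a point $z_0$, and let $\Sigma=\pi^{-1}(z_0)$ be the exceptional divisor. If $n=1$ we take $\pi=\id$. Fix a Gauduchon metric on $Z'$, and let $\cE'$ be the pull-back of $\cE$ to $Z'\times X$.

\medskip\noindent{\it Step 1.} The bundle $\pi^*\cN_\zeta^\vee$ has a metric of mean curvature $\leq C_2\,\id$.
\smallskip

Proposition \ref{curv}, applied to $\cE'$ with base $Z'$ and fiber $X$, gives a metric on $\pi^*\cN_\zeta$ whose mean curvature $K$ satisfies $K\leq C_1\id$. Put $f:=\tr(C_1\id-K)$. The endomorphism $C_1\id-K$ is semi-positive, so it is $\leq f\,\id$. The dual metric therefore has mean curvature $\leq(f-C_1)\id$. By Lemma \ref{formula} the degree of $\pi^*\cN_\zeta$ does not depend on $\zeta$, and so neither does the mean value of $f$. A conformal change replaces $f$ by its mean value.

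\medskip\noindent{\it Step 2.} Comparison with a direct image whose slopes are bounded.
\smallskip

The line bundle $\cO(\Sigma)$ has positive degree, hence a metric of constant positive mean curvature. By Step 1 we can fix $m>0$, independent of $\zeta$, such that Proposition \ref{curv} applies to $\cE'$ with base $X$, fiber $Z'$ and $\cG=\pi^*\cN_\zeta^\vee(-m\Sigma)$. Let $\cI$ be the ideal sheaf of $z_0$. Since $R\pi_*\cO(-m\Sigma)=\cI^m$, and the same holds after taking the product with $X$, the direct image in question is
$$\cR'_\zeta:=R^1q_*(\cE\otimes\cN_\zeta^\vee\otimes\cI^m)\ .$$
Thus $\cR'_\zeta$ is torsion free, and $\deg_g\cS\leq C_3\rk\cS$ for all its coherent subsheaves $\cS$. We may take $C_3\geq0$.

The sheaf $\cJ:=q_*(\cE\otimes\cO_Z/\cI^m)$ is locally free and independent of $\zeta$. The bundle $\cN_\zeta$ is trivial near $z_0$, and $q$ is finite on $\{z_0\}\times X$. We obtain an exact sequence
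$$\cJ^{\oplus k}\to\cR'_\zeta\to\cR_\zeta\to0\ .$$
Let $\cS_0\subset\cR'_\zeta$ be the image of the first arrow. The degrees of the subsheaves of the fixed bundle $\cJ^{\oplus k}$ are bounded from above (Remark \ref{bounded}), so $\deg_g\cS_0\geq-C_4$.

\medskip\noindent{\it Step 3.} Conclusion.
\smallskip

A section of $\cR_\zeta\otimes\cL_\zeta$ whose support is $X$ defines a monomorphism $\cL_\zeta^\vee\to\cR_\zeta$. The preimage $\cS\subset\cR'_\zeta$ of its image is an extension of $\cL_\zeta^\vee$ by $\cS_0$. Hence
$$-C_4-c_g\log|\zeta|\leq\deg_g\cS\leq C_3(k\rk\cJ+1)\ ,$$
which is impossible for small $|\zeta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We will find a point $x_0$ at which the direct images $R^jq_*(\cE\otimes\cG)$ are locally free for {\it all} holomorphic bundles $\cG$ on $Z$. This will allow us to take $\cG=(\cE^{x_0})^\vee$.

\medskip\noindent{\it Step 1.} Choosing $x_0$.
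\smallskip

For admissible $\zeta$ we have $Rp_*(\cE\otimes\cL_\zeta)=\cN_\zeta[-1]$. The adjunction morphism $p^*\cN_\zeta[-1]\to\cE\otimes\cL_\zeta$ is a class
$$\beta_\zeta\in H^1(Z\times X,\cE\otimes\cN_\zeta^\vee\otimes\cL_\zeta)\ .$$
By adjunction, for every bundle $\cG$ on $Z$ and every $j$ the map
\begin{equation}\label{cup}
H^{j-1}(Z,\cG\otimes\cN_\zeta)\to H^j(Z\times X,\cE\otimes\cG\otimes\cL_\zeta)\ ,\qquad u\mapsto p^*u\cup\beta_\zeta\ ,
\end{equation}
is an isomorphism. The class $\beta_\zeta$ induces a section of $\cR_\zeta\otimes\cL_\zeta$. If $|\zeta|<\varepsilon$, then by Lemma \ref{torsion} its support is a proper analytic subset $A_\zeta\subset X$. Every $x\notin A_\zeta$ has a neighborhood $U_x$ such that $\beta_\zeta$ restricts to zero on $Z\times U_x$. By (\ref{cup}), the natural map
\begin{equation}\label{germ}
H^j(Z\times X,\cE\otimes\cG\otimes\cL_\zeta)\to\big(R^jq_*(\cE\otimes\cG)\otimes\cL_\zeta\big)_x
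\end{equation}
to the stalk at such a point is zero, for all $\cG$ and $j$.

Choose distinct admissible values $\zeta_\nu$, $\nu\geq1$, with $|\zeta_\nu|<\varepsilon$, which converge in $\C^*$. Carry out the same construction for $\cE^\vee\otimes\cK_X$, whose variation class also vanishes. By Baire's theorem there is a point $x_0$ outside $D$, outside all the sets $A_{\zeta_\nu}$, and outside the corresponding sets for $\cE^\vee\otimes\cK_X$.

\medskip\noindent{\it Step 2.} For every $\cG$ and $j$, neither $R^jq_*(\cE\otimes\cG)$ nor $R^jq_*(\cE^\vee\otimes\cG)$ has a non-zero section supported at $x_0$.
\smallskip

Write $\cH^j:=R^jq_*(\cE\otimes\cG)$. The sequence $(\zeta_\nu)$ converges in $\C^*$, so by Lemma \ref{GV} (ii) one of its terms $\zeta$ satisfies $H^2(X,\cH^{j-1}\otimes\cL_\zeta)=0$. In the Leray spectral sequence of $q$, the only possibly non-zero differential leaving $E_2^{0,j}$ takes values in this space. Hence
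$$H^j(Z\times X,\cE\otimes\cG\otimes\cL_\zeta)\to H^0(X,\cH^j\otimes\cL_\zeta)$$
is surjective. A section of $\cH^j$ supported at $x_0$ gives a global section of $\cH^j\otimes\cL_\zeta$. This section lifts to $Z\times X$, so its germ at $x_0$ vanishes by (\ref{germ}). The same argument applies to $\cE^\vee\otimes\cK_X$, and the factor $\cK_X$ is irrelevant near $x_0$.

\medskip\noindent{\it Step 3.} For every $\cG$ and $j$, the sheaf $\cH^j$ is locally free at $x_0$.
\smallskip

The locus where $\cH^j$ is not locally free is a proper analytic subset of $X$. Since $x_0$ lies on no curve, $\cH^j$ is locally free on a punctured neighborhood of $x_0$. By Step 2 and the Auslander-Buchsbaum formula its stalk at $x_0$ has projective dimension $\leq1$. Relative duality \cite{RRV} gives
$$Rq_*(\cE^\vee\otimes\cG^\vee\otimes\cK_Z)[n]\simeq R\sHom\big(Rq_*(\cE\otimes\cG),\cO_X\big)\ .$$
Near $x_0$ all the sheaves $\sExt^2(\cH^i,\cO_X)$ vanish, so this isomorphism yields monomorphisms
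$$\sExt^1(\cH^j,\cO_X)\hookrightarrow R^{n-j+1}q_*(\cE^\vee\otimes\cG^\vee\otimes\cK_Z)\ .$$
Near $x_0$ the sheaf on the left is supported at $x_0$, so it vanishes by Step 2. Finally, a finitely generated module $M$ of projective dimension $\leq1$ over $\cO_{X,x_0}$ with $\Ext^1(M,\cO_{X,x_0})=0$ is free.

\medskip\noindent{\it Step 4.} Conclusion.
\smallskip

Near $x_0$ the sheaves $\cH^j$ are the cohomology sheaves of a bounded complex of free sheaves which computes the cohomology of the fibers \cite[Chapter III]{BS}. By Step 3 this complex splits at $x_0$. Therefore $\cH^0_{x_0}\to H^0(Z,\cE^{x_0}\otimes\cG)$ is surjective. For $\cG=(\cE^{x_0})^\vee$, we see that the identity of $\cE^{x_0}$ extends to a morphism $p^*\cE^{x_0}\to\cE$ over some $Z\times U$. Since $Z$ is compact, this is an isomorphism when $U$ is small.
\end{proof}

\begin{re}\rm
When $\chi(\cE_z)=0$, the bundles $\cN_\zeta$ vanish for both $\cE$ and $\cE^\vee\otimes\cK_X$. In this case the proof needs neither Bismut's theorem nor the curvature estimate.
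\end{re}

\subsection{Composition factors and algebraic parameters}

Let $\mathfrak C(X)$ be the quotient of the abelian category of coherent sheaves on $X$ by the subcategory of torsion sheaves. The rank is additive on $\mathfrak C(X)$ and vanishes only on zero objects, so every object has finite length. By the {\it composition factors} of a bundle we mean its Jordan-Hölder factors in $\mathfrak C(X)$, counted with multiplicities. A bundle is {\it filtrable} if and only if all its composition factors have rank 1. It is a simple object if and only if it is {\it irreducible}, that is, it has no coherent subsheaf of intermediate rank.

Suppose that $\eta(\cE)=0$, and let $x_0$, $U$ be as in Theorem \ref{rigid}. Put
$$\cF:=\cE^{x_0}\ ,\qquad R:=\End(\cF)\ ,\qquad \cV:=q_*\sHom(p^*\cF,\cE)\ .$$
Here $R$ is a finite dimensional algebra. The sheaf $\cV$ is locally the kernel of a morphism of free sheaves, so it is a vector bundle on the surface $X$. The algebra $R$ acts on $\cV$ from the right and on each fiber $\cF(z)$ from the left. By Theorem \ref{rigid} we have $\cV|_U\simeq\cO_U\otimes R$, and for every $z\in Z$ the evaluation morphism
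\begin{equation}\label{ev}
\cV\otimes_R\cF(z)\to\cE_z
\end{equation}
is an isomorphism over $U$.

\begin{pr}\label{factors}
If $\eta(\cE)=0$, the composition factors of $\cE_z$ do not depend on $z\in Z$.
\end{pr}

\begin{proof}
A coherent sheaf on $X$ which vanishes on $U$ is a torsion sheaf. Hence (\ref{ev}) is an isomorphism in $\mathfrak C(X)$. For the same reason the functor $M\mapsto\cV\otimes_RM$, from finite dimensional $R$-modules to $\mathfrak C(X)$, is exact, because $\cV|_U$ is free over $R$. It remains to see that the Jordan-Hölder factors of the $R$-module $\cF(z)$ do not depend on $z$. In characteristic zero they are determined by the traces $\tr(\rho(z))$, $\rho\in R$. These traces are holomorphic functions on $Z$, so they are constant.
\end{proof}

\begin{pr}\label{algebraic}
Suppose that $\eta(\cE)=0$. Let $s:Z\to Y$ be a surjective holomorphic map onto a reduced Hausdorff complex space, such that $s(z)=s(z')$ whenever $\cE_z\simeq\cE_{z'}$. Then $Y$ is Moishezon.
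\end{pr}

\begin{proof}
Let $P\to Z$ be the bundle of lines in $\sHom(\cO_Z^{\oplus r},\cF)$. Let $P^0\subset P$ be the Zariski open set of points $u=(z,[e])$ for which $e:\C^r\to\cF(z)$ is invertible. For such a point, $e$ and (\ref{ev}) give a morphism $\cV^{\oplus r}\to\cE_z$ which is surjective over $U$. Its dual embeds $\cE_z^\vee$ as a subsheaf $\cS_u$ of the fixed bundle $\cW:=(\cV^\vee)^{\oplus r}$. These embeddings are the restrictions of a morphism $\cE^\vee\otimes\cO_P(-1)\to\cW$ on $P\times X$.

Let $S\subset X$ be a finite set which contains $x_0$ and meets every irreducible curve of $X$. We claim that $\cS_u$ is determined by its stalks at the points of $S$. Suppose that $\cS_u$ and $\cS_{u'}$ have the same stalks there. The support of $(\cS_u+\cS_{u'})/\cS_u$ is an analytic set disjoint from $S$, so it is finite. Thus $\cS_{u'}\subset\cS_u$ outside a finite set. Since $\cS_u$ is locally free, the inclusion holds everywhere by Hartogs' theorem. The claim follows by symmetry.

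For $m\geq1$ put $W_m:=H^0(\cW/\cI_S^m\cW)$. The image of $\cS_u$ in this finite dimensional space is the image of the fiber at $u$ of a morphism from a vector bundle on $P$ to $\cO_P\otimes W_m$. On the locus where this morphism has maximal rank, these images define a holomorphic map to a Grassmannian of $W_m$. It extends to a meromorphic map $f_m$ on $P$.

Let $u,u'\in P^0$ lie in all the loci of maximal rank, and suppose that $f_m(u)=f_m(u')$ for all $m$. By Krull's intersection theorem $\cS_u$ and $\cS_{u'}$ have the same stalks on $S$. Hence $\cS_u=\cS_{u'}$, so $\cE_z\simeq\cE_{z'}$ and $s(z)=s(z')$. Lemma \ref{reduction} of the Appendix, applied to the composition $P\to Z\to Y$, completes the proof.
\end{proof}

\section{Compact subspaces of $\Mst$}

Let $E$ be a differentiable bundle of rank $r$ on $X$, and fix a holomorphic structure on $\det E$. We denote by $\Mst$ the moduli space of $g$-stable holomorphic structures on $E$ with this determinant. It is a Hausdorff complex space whose points are isomorphism classes of bundles \cite{LT}. We denote by $\Mst_{\rm reg}$ the smooth open subset where $H^2(\sEnd_0(\cE))=0$. All subspaces are given their reduced structure. A compact space is called Moishezon if all its irreducible components are Moishezon.

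\subsection{Universal bundles}

Let $Y\subset\Mst$ be an irreducible compact subspace of positive dimension, and let $s:Z\to Y$ be a desingularization. There may be no universal bundle on $Z\times X$. The following standard construction replaces it.

\begin{lm}\label{universal}
There exist a bundle $\cB$ on $Z\times X$, a projective bundle $\pi:\hat Z\to Z$ and a bundle $\hat\cE$ on $\hat Z\times X$ such that
$$[\hat\cE_w]=s(\pi(w))\quad\forall w\in\hat Z\ ,\qquad\sEnd(\hat\cE)\simeq(\pi\times\id)^*\cB\ .$$
\end{lm}

\begin{proof}
Cover $Z$ by open sets $Z_\alpha$ over which universal bundles $\cE_\alpha$ exist. Stable bundles are simple, so $\cH_{\alpha\beta}:=p_*\sHom(\cE_\alpha,\cE_\beta)$ is a line bundle on $Z_\alpha\cap Z_\beta$, and evaluation is an isomorphism $\cE_\alpha\otimes\cH_{\alpha\beta}\to\cE_\beta$. These isomorphisms are compatible with composition. Hence the bundles $\sEnd(\cE_\alpha)$ glue to a bundle $\cB$, and for a fixed $x\in X$ the bundles of lines $\P(\cE_\alpha^x)$ glue to a projective bundle $\hat Z$. The tautological line bundles satisfy $\cO_\beta(-1)=\cO_\alpha(-1)\otimes\cH_{\alpha\beta}$, so the bundles $\cE_\alpha\otimes\cO_\alpha(1)$ glue to a bundle $\hat\cE$.
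\end{proof}

We put $\mu_Y:=\mu(\cB)$ and $\eta_Y:=\eta(\cB)$. Up to a non-zero constant, $\mu_Y$ is the pull-back to $Z$ of the Donaldson class associated with a generator of $H_3(X,\R)$. We have $\pi^*\eta_Y=2r\,\eta(\hat\cE)$.

\subsection{An algebraicity criterion}

\begin{thry}\label{criterion}
Let $X$ be a class VII surface with $a(X)=0$. Let $Y$ be an irreducible compact subspace of positive dimension in a moduli space of stable bundles on $X$, of any rank and Chern classes, and let $Z$ be a desingularization of $Y$. Then $\eta_Y$ is nef, and the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $Y$ is Moishezon.
\item $Y$ is bimeromorphic to a compact Kähler manifold.
\item $\eta_Y=0$.
\item $\eta_Y$ has degree zero with respect to some Gauduchon metric on $Z$.
\item $\mu_Y$ is represented by the real part of a closed holomorphic 1-form.
\end{enumerate}
If they hold, all bundles in $Y$ have the same composition factors.
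\end{thry}

\begin{proof}
Theorem \ref{nef}, applied to $\cB$, shows that $\eta_Y$ is nef and that (iii), (iv), (v) are equivalent. A Moishezon space is bimeromorphic to a projective manifold, so (i) implies (ii). If (ii) holds, then $Z$ satisfies the $\partial\dbar$-lemma, and the $d$-exact class $\eta_Y$ vanishes. If (iii) holds, then $\eta(\hat\cE)=0$. Proposition \ref{algebraic}, applied to $s\circ\pi:\hat Z\to Y$, gives (i), and Proposition \ref{factors} gives the last assertion.
\end{proof}

For instance $Y$ is Moishezon whenever $b_1(Z)=0$.

\begin{thry}\label{chi0}
Let $X$ be a class VII surface with $a(X)=0$, and let $E$ be a bundle of any rank with $\chi(E)=0$. Then every compact subspace $Y\subset\Mst$ is Moishezon. If $Y$ is connected, all bundles in $Y$ have the same composition factors. In particular, if one of them is filtrable (respectively irreducible), then so are all the others.
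\end{thry}

\begin{proof}
For each irreducible component of positive dimension we have $\eta(\hat\cE)=0$ by Lemma \ref{formula}, so Propositions \ref{algebraic} and \ref{factors} apply. In a connected $Y$ any two components are joined by a chain of intersecting components.
\end{proof}

\begin{co}
A connected compact submanifold $Y\subset\Mst_{\rm reg}$ is projective if it satisfies one of the conditions of Theorem \ref{criterion}. This is the case if $b_1(Y)=0$ or if $\chi(E)=0$.
\end{co}

\begin{proof}
The manifold $\Mst_{\rm reg}$ carries a Hermitian metric whose form is $\partial\dbar$-closed \cite[Section 5.3]{LT}, and therefore so does $Y$. A compact manifold which is bimeromorphic to a Kähler manifold and carries such a metric is Kähler \cite[Theorem 2.2]{Ch}. A Kähler Moishezon manifold is projective \cite{Mo}.
\end{proof}

We make no claim about the projectivity of singular subspaces.

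\subsection{The moduli space of rank 2 bundles with $c_2=0$}

Suppose now that $r=2$, $c_2(E)=0$, and that the determinant is $\cK_X$. By the Riemann-Roch theorem $\chi(E)=0$. Recall that $D$ is the sum of the irreducible curves of $X$.

\begin{thry}\label{rank2}
Let $Y\subset\Mst$ be a non-empty connected compact subspace. Then $Y$ is Moishezon, and exactly one of the following holds.
\begin{enumerate}[(i)]
\item Every bundle in $Y$ is filtrable. For each irreducible component $Y'$ of $Y$ there is a line bundle $\cL$ such that $\Hom(\cL,\cE)\ne0$ for all $[\cE]\in Y'$, and such that the bundles which fit into an exact sequence
$$0\to\cL\to\cE\to\cK_X\otimes\cL^\vee\to0$$
are dense in $Y'$.
\item No bundle in $Y$ is filtrable. For any $[\cE_0]\in Y$ there is $m\geq0$ such that every point of $Y$ is represented by a sheaf $\cE$ with
$$\cE_0(-mD)\subset\cE\subset\cE_0(mD)\ .$$
\end{enumerate}
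\end{thry}

\begin{proof}
By Theorem \ref{chi0} the space $Y$ is Moishezon, and either all its points are filtrable or none is. We may assume $\dim Y>0$. Let $\hat\cE$ be the bundle on $\hat Z\times X$ associated with an irreducible component $Y'$.

We will use the following consequence of Hartogs' theorem. If two bundles $\cE_1$, $\cE_2$ are isomorphic in $\mathfrak C(X)$, there is a monomorphism $\cE_1(-mD)\to\cE_2$ for some $m\geq0$. Indeed, an isomorphism is represented by a morphism $\cI_A^m\cE_1\to\cE_2$, where $A$ is the union of $D$ and a finite set, and this morphism extends over the finite set. In particular, two line bundles which are isomorphic in $\mathfrak C(X)$ differ by a divisor supported on $D$.

\medskip\noindent{\it Case 1.} The points of $Y$ are filtrable.
\smallskip

Each $\hat\cE_w$ has a saturated invertible subsheaf $\cL$. The quotient has the form $\cL'\otimes\cI$, where $\cL'$ is a line bundle and $\cI$ is an ideal of finite colength $l$. We have $0=\chi(\cL)+\chi(\cL')-l$, and line bundles have $\chi\leq0$. Hence $l=0$, and $\cL$ is a subbundle (compare \cite[Proposition 1.1]{Te3}).

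The composition factors do not depend on $w$, so all these subbundles belong to a countable subset of $\Pic(X)$. By semicontinuity and Baire's theorem there is a point $w_0$ at which, for every $\cL$ in this subset, the function $w\mapsto h^0(\cL^\vee\otimes\hat\cE_w)$ attains its minimum. Let $\cL$ be a line subbundle of $\hat\cE_{w_0}$. Then $\Hom(\cL,\hat\cE_w)\ne0$ for all $w$. Over the connected Zariski open set where their dimension is minimal, these spaces form a vector bundle. In its projectivization, the morphisms which vanish somewhere on $X$ form a proper analytic subset. The complement of this subset has dense image in $Y'$, which proves (i).

\medskip\noindent{\it Case 2.} No point of $Y$ is filtrable.
\smallskip

All the bundles $\hat\cE_w$ are isomorphic to $\cE_0$ in $\mathfrak C(X)$. The analytic sets
$$\{w\in\hat Z\mid\Hom(\cE_0(-mD),\hat\cE_w)\ne0\}$$
increase with $m$ and cover $\hat Z$, so one of them is $\hat Z$. We take one value of $m$ for all the components of $Y$. Since $\cE_0$ is irreducible, a non-zero morphism $\cE_0(-mD)\to\hat\cE_w$ is injective. Its determinant is a non-zero section of $\cO(2mD)$, whose divisor is $2mD$ because $a(X)=0$. Cramer's rule gives $\hat\cE_w\subset\cE_0(mD)$.
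\end{proof}

\begin{co}
Suppose that the canonical extension $\cA$ is stable. Every connected compact subspace of $\Mst$ containing $a=[\cA]$ consists of filtrable bundles, whose composition factors are $\cK_X$ and $\cO_X$.
\end{co}

This contains \cite[Theorem 3.7]{Te5}. It also shows that the hypotheses of \cite[Theorem 3.5]{Te5}, which concern a compact family through $a$ with an open set of non-filtrable members, can never be satisfied.

\subsection{A non-algebraic subspace for $c_2=1$}

The next result shows that the conditions of Theorem \ref{criterion} can fail when $\chi(E)=-1$. It uses the Serre construction. Bundles of this kind, with trivial determinant, are studied in \cite{BTT}.

\begin{pr}
Let $r=2$, $c_2(E)=1$, and let the determinant be $\cK_X$. For every Gauduchon metric there is an injective holomorphic map $X\to\Mst$. Its image is a compact surface of algebraic dimension zero.
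\end{pr}

\begin{proof}
Let $v\in(0,\infty]$ be the least volume of a curve in $X$, with $v=\infty$ if there is none. Since $\chi(\cK_X)=0$, Lemma \ref{GV} gives a line bundle $\cT=\cK_X\otimes\cL_\zeta$ with
$$H^*(\cT)=0\ ,\qquad H^0(\cT^\vee)=0\ ,\qquad-2v<\deg_g\cT<0\ .$$
On $X\times X$ put $\cH:=p^*\cL_\zeta^\vee\otimes q^*\cT$, and let $\Delta$ be the diagonal. The bundle $\cH$ is acyclic by the Künneth formula, so
$$\Ext^1(\cI_\Delta,\cH)\simeq\Ext^2(\cO_\Delta,\cH)\simeq H^0(\cH|_\Delta\otimes\cK_X^\vee)=H^0(\cO_X)\ .$$
The section $1$ vanishes nowhere, so it defines a locally free extension $\cE$ of $\cI_\Delta$ by $\cH$. For every $z\in X$ we obtain an exact sequence
$$0\to\cT\to\cE_z\to\cI_z\to0\ .$$
An invertible subsheaf of $\cE_z$ either lies in $\cT$, or is isomorphic to $\cO(-C)$ for an effective divisor $C$ through $z$. Its degree is at most $\deg_g\cT$ in the first case and at most $-v$ in the second. Both numbers are smaller than $\frac12\deg_g\cT$, so $\cE_z$ is stable. The space $\Hom(\cT,\cE_z)$ is a line, and its generator vanishes exactly at $z$. Hence the bundles $\cE_z$ are pairwise non-isomorphic. Tensoring by a square root of $\cL_\zeta^\vee$ in $\Pic^0(X)$ gives the required map, which is bimeromorphic onto its image.
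\end{proof}

\section{Appendix}

\subsection{The curvature of a first direct image}

The computation below is the usual curvature computation for $L^2$ metrics on direct images (compare \cite{Be}). The passage from curvature to degrees of subsheaves follows \cite[Chapter V]{K}. What we need is that the constants do not depend on the twisting bundle $\cG$.

\begin{pr}\label{curv}
Let $B$, $M$ be compact connected Gauduchon manifolds of positive dimension, $\varpi:B\times M\to B$ the projection, and $\cE$ a Hermitian holomorphic bundle on $B\times M$. There are constants $C$, $C'$ with the following property. For every Hermitian holomorphic bundle $\cG$ on $M$ with mean curvature $\leq-C\,\id$, the sheaf $\cR:=R^1\varpi_*(\cE\otimes\cG)$ is torsion free, and:
\begin{enumerate}[(i)]
\item On the Zariski open set $B_0$ where $h^1(\cE_b\otimes\cG)$ is minimal, the curvature of the $L^2$ metric on $\cR$ satisfies
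$$\langle F(\xi,\bar\xi)\sigma,\sigma\rangle\leq C'|\xi|^2|\sigma|^2$$
for all tangent vectors $\xi$ of type $(1,0)$ and all $\sigma$ in the fiber.
\item Every coherent subsheaf $\cS\subset\cR$ satisfies $\deg\cS\leq C'\rk\cS$.
\end{enumerate}
\end{pr}

\begin{proof}
Norms and scalar products of forms on a fiber are $L^2$ norms and products. The constants $c_i$ do not depend on $\cG$.

\medskip\noindent{\it Step 1.} A spectral gap on sections.
\smallskip

Let $v$ be a smooth section of a Hermitian holomorphic bundle on $M$, with Chern connection $\partial+\dbar$ and curvature $F$. Integration by parts gives
$$\langle i\Lambda F\,v,v\rangle=\|\partial v\|^2-\|\dbar v\|^2+e\ ,\qquad|e|\leq c_1\|v\|\big(\|\partial v\|+\|\dbar v\|\big)\ ,$$
where the error term comes from $d\omega_M$. Hence $-\langle i\Lambda F\,v,v\rangle\leq2\|\dbar v\|^2+c_2\|v\|^2$. We can therefore choose $C$ such that
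\begin{equation}\label{gap}
\|v\|\leq\|\dbar_Mv\|\qquad\forall b\in B,\ \forall v\in A^0(M,\cE_b\otimes\cG)\ .
\end{equation}
In particular $H^0(\cE_b\otimes\cG)=0$ for all $b$. Locally on $B$, the direct images are then computed by a complex of free sheaves which starts in degree 1. So $\cR$ is torsion free (see also \cite{Te4}). Moreover $\Box:=\dbar_M^*\dbar_M$ is invertible on sections, and its inverse depends smoothly on $b$.

\medskip\noindent{\it Step 2.} The norm of a local section.
\smallskip

Represent a local section $\sigma$ of $\cR$ by a $\dbar$-closed $(0,1)$-form $\alpha$ on $U\times M$, where $U\subset B$ is a small coordinate neighborhood. Let $u$ be the component of $\alpha$ along $M$. Subtracting $\dbar(\Box^{-1}\dbar_M^*u)$ from $\alpha$, we may assume that $u$ is harmonic on every fiber. The function $f:=\|u\|^2$ is smooth on $U$. On $U\cap B_0$ it is the squared $L^2$ norm of $\sigma$.

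Let $\xi$ be a constant vector field of type $(1,0)$ on $U$, and let $\nabla$ be the Chern connection of $\cE\otimes\cG$. The equation $\dbar\alpha=0$ gives
$$\nabla_{\bar\xi}u=\dbar_Mv\ ,\qquad v:=\alpha(\bar\xi)\ .$$
The commutator $[\dbar_M^*,\nabla_{\bar\xi}]$ is the operator of order zero given by contraction with the mixed component of the curvature. This component comes from $\cE$ alone, because $\cG$ is pulled back from $M$. Since $\dbar_M^*u=0$, we obtain $\|\Box v\|\leq c_3|\xi|\,\|u\|$. By (\ref{gap}),
$$\|\dbar_Mv\|^2=\langle\Box v,v\rangle\leq c_3|\xi|\,\|u\|\,\|\dbar_Mv\|\ ,$$
so $\|\nabla_{\bar\xi}u\|\leq c_3|\xi|\,\|u\|$.

Harmonicity gives $\langle\nabla_{\bar\xi}u,u\rangle=0$ on $U$. Hence $\xi f=\langle\nabla_\xi u,u\rangle$ and $\langle\nabla_\xi\nabla_{\bar\xi}u,u\rangle=-\|\nabla_{\bar\xi}u\|^2$. It follows that
$$\bar\xi\xi f=\|\nabla_\xi u\|^2-\|\nabla_{\bar\xi}u\|^2-\langle F_\cE(\xi,\bar\xi)u,u\rangle\geq\frac{|\xi f|^2}{f}-c_4|\xi|^2f$$
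wherever $f>0$. In other words $\bar\xi\xi\log f\geq-c_4|\xi|^2$. At a point of $B_0$, choose $\sigma$ with a prescribed value and vanishing covariant derivative. This gives (i).

\medskip\noindent{\it Step 3.} The degree of a subsheaf.
\smallskip

Let $\cS\subset\cR$ have rank $l>0$. Outside a proper analytic set $A\supset B\setminus B_0$ it is a subbundle of $\cR$, and the bound in (i) passes to the induced metric. For a local generator $e$ of $\det\cS$, the function $\psi:=\log|e|^2$ therefore satisfies $i\partial\dbar\psi\geq-c_5l\,\omega_B$ outside $A$.

Near a point where $\cS$ is locally free we may take $e=\sigma_1\wedge\dots\wedge\sigma_l$. By Step 2 the norms of the $\sigma_i$ are locally bounded, so $\psi$ is locally bounded from above. The remaining points form an analytic set of codimension $\geq2$. By the extension theorems for plurisubharmonic functions, $\psi$ extends across $A$ to a quasi-plurisubharmonic function which satisfies the same inequality in the sense of currents. Thus $c_1^\BC(\det\cS)$ contains a current $\leq\frac{c_5l}{2\pi}\omega_B$. Pairing with $\omega_B^{\dim B-1}$ gives (ii).
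\end{proof}

\begin{re}\label{bounded}\rm
Step 3, applied to any metric on a fixed vector bundle, also gives the well known fact that the degrees of its coherent subsheaves are bounded from above.
\end{re}

\subsection{Maps determined by meromorphic functions}

\begin{lm}\label{reduction}
Let $P$ be a compact connected complex manifold and $s:P\to Y$ a surjective holomorphic map onto a reduced Hausdorff complex space. Let $(f_m)_{m\geq1}$ be meromorphic maps from $P$ to projective manifolds. Suppose that, for $u$, $u'$ outside a countable union of proper analytic subsets, the equalities $f_m(u)=f_m(u')$ for all $m$ imply $s(u)=s(u')$. Then $Y$ is Moishezon.
\end{lm}

\begin{proof}
After a modification of $P$, we may assume that its algebraic reduction is a surjective holomorphic map $\rho:P\to Q$ onto a projective manifold \cite[\S3]{Ue}. Each $f_m$ is the composition of $\rho$ with a rational map. Hence there is a countable union $A$ of proper analytic subsets of $P$ such that, for $u,u'\notin A$, the equality $\rho(u)=\rho(u')$ implies $s(u)=s(u')$.

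Let $\Gamma\subset Q\times Y$ be the image of $(\rho,s)$. Choose $u\notin A$ at which $\rho$ is a submersion and the fiber of $(\rho,s)$ has the generic dimension $\dim P-\dim\Gamma$. Let $\Phi$ be a small connected neighborhood of $u$ in the fiber of $\rho$. None of the analytic sets which make up $A$ contains $\Phi$, so $\Phi\setminus A$ is dense in $\Phi$. Therefore $s$ is constant on $\Phi$, and $\dim\Gamma\leq\dim Q$.

Since $\Gamma$ is irreducible and surjects onto $Q$, it is Moishezon. So is $Y$, because a holomorphic image of a Moishezon space is Moishezon \cite{Mo}, \cite[\S3]{Ue}.
\end{proof}

\end{document}
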